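# Exact unit-weight transport of Pythia–Herwig differences between generator stages

Claude

*Autonomous unpublished manuscript*

**Abstract**

An additive Kolmogorov–Arnold network (KAN) resolves the shower-level difference between Pythia and Herwig into factors associated with individual observables. A recent study tested whether these factors persist downstream by attaching them as weights to separate runs of the same hard event. It reported persistence for multiplicity and could not test jet mass, whose effective sample fractions were of order $10^{-4}$. We first show that this transport changes only the distribution of hard events. It can give perfect closure when nothing is inherited from the shower.

We then construct a transport that does test inheritance. Showers of both generators are vetoed against a threshold fixed by a short pilot run at each hard event. The output has unit weights and preserves the hard events exactly. A difference unrelated to the shower observables is left unchanged, while a fully inherited one is removed up to an explicit training error. Any factor, whatever its tails, costs on average at most $11/(1-\sqrt{\mathrm{AUC}})$ showers, where the AUC is that of the factor at the given hard event. The cost never exceeds 11 times that of the best selection procedure that equalizes the two showers. For the exact likelihood ratio at a given hard event, the resulting persistence test is optimal up to a universal constant among all tests based on generator output. All results are analytic, and no new simulation is reported.

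## 1 Introduction

Two event generators that start from the same hard scattering can disagree after the parton shower, after hadronization and in the full event. To interpret a Pythia–Herwig difference as a modeling uncertainty, one would like to know whether it was inherited from the shower or created later.

Classifier-based density ratios [1,2] allow such comparisons to be made event by event. Reweighting between generators has been carried out with high-level features [3] and with moments of energy flow polynomials [4]. The closest work to ours is that of Chattopadhyay [5], who fitted the shower-level log ratio with an additive KAN [6],

$$
\ell(x)=b+\sum_{i=1}^{8}f_i(x_i),
\tag{1.1}
$$

and carried each weight $e^{f_i}$ to later stages through the hard-event identifier. The leading-multiplicity weight lowered the area under the ROC curve (AUC) of a fixed hadron-level classifier from 0.5943 to 0.5132, which was interpreted as persistence of shower-level information. The shape weights gave no appreciable reduction. The two mass weights had effective sample fractions $N_{\rm eff}/N$ of $4.38\times10^{-4}$ and $1.50\times10^{-4}$, so their persistence was left open.

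There are two obstacles to settling the question in this way. A shower observable carries information about the hard event, so weighting by it also changes the hard-event population. In addition, the variance of $e^{f_i}$ can be infinite even when $x_i$ does not separate the generators. The present work removes both obstacles.

Several of our ingredients are established. Nachman and Thaler [7] introduced conditional reweighting to collider physics, with the conditional normalization learned by the network. Our training loss is that of matched-pair logistic regression [8]. Moving two distributions toward their overlap goes back to Bennett's acceptance ratios [9], and appears in statistics as matching and overlap weights [10,11]. Splitting a difference by equalizing an intermediate variable follows DiNardo, Fortin and Lemieux [12]. Selection from a single stream with an unbounded or unnormalized ratio, including pilot calibration of the threshold, is studied in [13,14], where the output is approximate.

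The difficulty specific to our problem is that every hard event has its own unknown normalization, and only a few showers can be spent on each. Our contribution is a sampler that is exact in this setting, together with a cost bound that holds for every factor, a bound on the effect of imperfect training, and matching lower bounds on the cost.

We present two analyses. **Analysis I** determines what the transport of [5] measures. **Analysis II** proves the properties of the new transport. The paper is organized as follows. Section 2 defines persistence, and section 3 gives the training loss and the algorithm. Sections 4 and 5 contain the two analyses, and section 6 discusses their scope. Two longer derivations are placed in the appendices.

## 2 Hard events, shower histories and persistence

Let $h$ be a hard event drawn from a distribution $\mu$ common to both generators. A single run of generator $G\in\{P,H\}$ produces shower-level observables $X$ and, later in the same history, downstream observables $Y$. At fixed $h$, the densities of $X$ are $p_h$ for Pythia and $q_h$ for Herwig. They are taken with respect to a common measure, so discrete observables and unequal supports are allowed. The distribution of $Y$ given $(X,h)$ is $K_G(\mathrm dy\mid x,h)$.

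We distinguish two extreme situations:

- The difference is **fully inherited** if $K_P=K_H$. The generators then agree downstream whenever they agree on $h$ and $X$.
- The difference is **not inherited** if neither $K_P$ nor $K_H$ depends on $x$.

A valid transport should remove the downstream difference in the first case and leave it unchanged in the second.

These notions refer to the chosen $X$, which can be one observable, the eight observables of [5], or the whole parton record. Shower-level cuts are included in $p_h$ and $q_h$, so our costs count showers that pass them. Failing a downstream cut is treated as one possible value of $Y$. When multiparton interactions are interleaved with the shower, as in Pythia [15], $X$ is read from the parton record of that same run.

We write $\mathrm{TV}(p,q)=\frac12\int|p-q|$ for the total variation distance and $D$ for the Kullback–Leibler divergence. The divergence between Bernoulli distributions with means $u$ and $v$ is $\mathrm{kl}(u,v)$. For a weight of unit mean, the population effective sample fraction is $N_{\rm eff}/N=1/\mathbb E[w^2]$. The subscript $h$ is dropped when the hard event is fixed.

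## 3 Theoretical framework: paired training and the two-sided veto

### 3.1 From paired showers to a conditional density ratio

By a *factor* we mean any real measurable function $f(x)$, which may also depend on $h$. Examples are a single KAN response, a sum of responses, or the full logit. It is fixed before the transport sample is generated.

The generator difference at a given hard event is $q_h/p_h$. To learn it, take independent showers $X\sim p_h$ and $X'\sim q_h$ and minimize the average over $h$ of

$$
\mathcal L_h[f]=\mathbb E\,\log\!\left(1+e^{f(X)-f(X')}\right).
\tag{3.1}
$$

The sample of [5] already consists of such pairs, and the same additive architecture can be used.

To identify the minimum, define

$$
\pi=\tfrac12\left[p(x)q(x')+q(x)p(x')\right],\qquad
u=\frac{p(x)q(x')}{2\pi},\qquad
v=\frac1{1+e^{f(x)-f(x')}}.
\tag{3.2}
$$

Then $\mathcal L_h=-\iint2\pi u\log v$. Exchanging $x$ and $x'$ leaves $\pi$ unchanged and sends $(u,v)$ to $(1-u,1-v)$. Hence

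$$
\mathcal L_h=-\iint\pi\left[u\log v+(1-u)\log(1-v)\right].
$$

Up to a term independent of $f$, this equals the *excess loss*

$$
R_h[f]=\iint\pi\,\mathrm{kl}(u,v)\ge0.
\tag{3.3}
$$

It vanishes exactly when $u=v$ almost everywhere, which is equivalent to $q_h\propto p_he^{f}$. The constant of proportionality depends on $h$ and is not determined by the loss.

### 3.2 The two-sided veto

Assign to each Pythia shower the score $S=f(X)+E$ and to each Herwig shower the score $S'=f(X')-E'$. Here $E$ and $E'$ are exponential random numbers of unit mean, drawn afresh for every shower.

> **Algorithm 1: transport of a factor $f$ at a hard event $h$**
>
> 1. *Pilot.* In each round, shower $h$ once with each generator. Stop at the first round $T\ge2$ at which the second-largest Pythia score is at least the second-smallest Herwig score. Let $\tau$ be the midpoint of these two scores, and discard the pilot showers.
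> 2. *Veto.* Generate new Pythia showers until one has $S\ge\tau$. Generate new Herwig showers until one has $S'\le\tau$.
> 3. *Continuation.* Evolve each accepted shower downstream with its own generator. Store both events with unit weight.

Replacing $f$ by $f+c(h)$ shifts all scores and $\tau$ equally. The algorithm therefore needs neither the unknown normalization nor a centering convention for the KAN responses.

At threshold $\tau$, a shower with observables $x$ is accepted with probability

$$
a_\tau(x)=\min\{1,e^{f(x)-\tau}\}\quad\text{(Pythia)},\qquad
b_\tau(x)=\min\{1,e^{\tau-f(x)}\}\quad\text{(Herwig)}.
\tag{3.4}
$$

These satisfy $a_\tau/b_\tau=e^{f-\tau}$. The acceptance rates are

$$
Z_P(\tau)=\int p\,a_\tau=\Pr(S\ge\tau),\qquad
Z_H(\tau)=\int q\,b_\tau=\Pr(S'\le\tau).
\tag{3.5}
$$

### 3.3 The overlap of a factor

Both rates are positive, continuous and monotone. The first falls from 1 to 0 and the second rises from 0 to 1. They therefore cross at some $\tau_*$, with a unique common value

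$$
Z=Z_h[f]=Z_P(\tau_*)=Z_H(\tau_*)>0.
\tag{3.6}
$$

We call $Z$ the *overlap* of the factor. If $q\propto pe^f$, the choice $e^{f-\tau}=q/p$ makes both rates equal to $\int\min(p,q)$, so that $Z=1-\mathrm{TV}(p,q)$.

For a general factor, let $B=\{x:f(x)\ge\tau_*\}$. Since $a_{\tau_*}=1$ on $B$ and $b_{\tau_*}=1$ outside it,

$$
\int_Bp\le Z,\qquad \int_{B^c}q\le Z.
\tag{3.7}
$$

If $X\notin B$ and $X'\in B$, then $f(X')>f(X)$. The AUC of $f$ at fixed $h$ is thus at least $(1-Z)^2$, which gives

$$
Z_h[f]\ge1-\sqrt{\mathrm{AUC}_h[f]}.
\tag{3.8}
$$

The right-hand side depends only on how $f$ ranks the showers. The size of $f$ in the tails does not enter.

## 4 Analysis I: what hard-event transport measures

### 4.1 Reduction to a hard-event weight

In [5] the stages are separate runs linked by the hard event. We accordingly take them to be independent given $h$. The common-cohort selection preserves this independence, because its indicator is a product of indicators that each involve one run. In this subsection, all distributions refer to that cohort.

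**Proposition 1.** *Let $w$ be a positive shower-level weight of unit mean, attached to an independent downstream Pythia run of the same hard event. Put $\bar w(h)=\mathbb E_P[w\mid h]$. The weighted distribution of $(h,Y)$ is*

$$
P^w(\mathrm dh,\mathrm dy)=\bar w(h)\,\mu(\mathrm dh)\,P(\mathrm dy\mid h).
\tag{4.1}
$$

*The joint distributions of $(h,Y)$ obey*

$$
D(H\|P^w)=D(H\|P)+D(\mu\|\bar w\mu),
\tag{4.2}
$$

*and the AUC of any fixed downstream classifier obeys*

$$
\left|\mathrm{AUC}^w-\mathrm{AUC}\right|\le\mathrm{TV}(\mu,\bar w\mu).
\tag{4.3}
$$

*Proof.* For bounded $O(h,Y)$, conditional independence gives $\mathbb E[wO\mid h]=\bar w(h)\,\mathbb E[O\mid h]$. This is (4.1), and (4.2) follows from the chain rule for $D$.

Let $J(y)\in[0,1]$ be the probability that a random Herwig event receives a higher classifier score than $y$, with ties counted as one half. Then $\mathrm{AUC}^w=\mathbb E_P[wJ]$, so

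$$
\mathrm{AUC}^w-\mathrm{AUC}=\int(\bar w-1)\,\mathbb E_P[J\mid h]\,\mathrm d\mu.
\tag{4.4}
$$

Since $\mathbb E_P[J\mid h]$ lies in $[0,1]$, (4.3) follows. ∎

The transport therefore leaves the downstream distribution at every hard event unchanged, and it cannot lower the joint divergence (4.2). The exact shower-level ratio $w=q_h/p_h$, when the supports agree, has $\bar w=1$ and produces no effect at all.

No other statistic of the same data can establish inheritance either. Replace each $K_G(\cdot\mid x,h)$ by its average over that generator's showers. This gives a pair of generators with no inheritance, while the distribution of every separate run stays the same. A test that rejects "not inherited" with false-positive probability at most $\alpha$ thus has power at most $\alpha$.

### 4.2 Consequences for the published factors

Folding the AUC about $1/2$ cannot increase a difference, so (4.3) applies to the values quoted in [5]. For the leading-multiplicity weight it gives

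$$
\mathrm{TV}(\mu,\bar w\mu)\gtrsim0.5943-0.5132\simeq0.08.
\tag{4.5}
$$

The held-out sample gives $0.5936-0.5249\simeq0.07$. Up to the sampling errors of these inputs, the reported reduction requires displacing at least 7–8% of the hard-event distribution, which was identical in the two generators before weighting.

The contrast between multiplicity and shape also needs care. The AUC shift equals $\mathrm{Cov}_P(w,J)$ and so grows with the spread of the weight, $\sigma_w=(N/N_{\rm eff}-1)^{1/2}$. We take the quoted AUCs at face value and divide their shifts by $\sigma_w$:

- Leading multiplicity has $N_{\rm eff}/N=0.108$. It gives $-0.028$ after hadronization and $-0.021$ in the full event.
- The leading-jet momentum dispersion $p_T^D$ has shifts of $+0.0121$ and $+0.0105$, with $N_{\rm eff}/N\gtrsim0.83$. It gives at least $+0.026$ and $+0.023$.

This shape weight is thus about as strongly correlated with the downstream classifier as the multiplicity weight, or more so, with the opposite sign.

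### 4.3 A solvable example

Let the hard event fix a radiation strength $\Lambda$, distributed as a Gamma variable of shape $\kappa$ and unit rate. Given $\Lambda$, the shower produces two independent Poisson counts. The soft multiplicity $n$ has mean $c_G\Lambda$, with $c_P=4$ and $c_H=2$. The number $k$ of hard emissions, which stands in for the jet mass, has mean $\Lambda$ in both generators.

Integrating over $\Lambda$ gives

$$
\Pr\nolimits_G(n,k)=\frac{\Gamma(\kappa+n+k)}{\Gamma(\kappa)\,n!\,k!}\,
\frac{c_G^{\,n}}{(2+c_G)^{\kappa+n+k}},
\qquad
\frac{\Pr_H}{\Pr_P}=\left(\frac32\right)^{\kappa}\left(\frac34\right)^{n}\left(\frac32\right)^{k}.
\tag{4.6}
$$

The log ratio is exactly additive. As in [5], the multiplicity response falls and the mass response rises.

The generating function $\mathbb E[z^k]$ equals $(2-z)^{-\kappa}$ for $0\le z<2$ and is infinite for $z\ge2$. The mass weight $(3/2)^k$ thus has a finite mean and an infinite second moment. Its effective sample fraction is zero, although the generators treat $k$ identically.

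Now let the downstream observable be Poisson with mean $c_G\Lambda$, in one of two ways:

- $Y=n$, so the difference is fully inherited.
- $Y$ is drawn independently of the shower given $\Lambda$, so the difference is not inherited.

The multiplicity weight has $\bar w\propto\mathbb E_P[(3/4)^n\mid\Lambda]=e^{-\Lambda}$. It doubles the Gamma rate, which amounts to replacing $\Lambda$ by $\Lambda/2$. The weighted Pythia distribution of $Y$ therefore equals the Herwig distribution exactly, *in both cases*. In the second case this false closure remains even if $X$ and $Y$ are recorded in the same run.

The paired loss (3.1) is instead minimized by $f=-n\log2$, with no mass term. By Theorem 2 below, Algorithm 1 then gives exact closure in the first case and no change in the second.

## 5 Analysis II: transporting a factor with unit weights

### 5.1 Exactness

**Theorem 2.** *For every factor $f$, Algorithm 1 has the following properties.*

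1. *It terminates almost surely and returns one unit-weight event per generator for each hard event. Hence $\mu$ is preserved and $N_{\rm eff}=N$.*
2. *Given $h$ and $\tau$, the accepted showers have densities $\tilde p=pa_\tau/Z_P(\tau)$ and $\tilde q=qb_\tau/Z_H(\tau)$. Wherever $p$ and $q$ are positive,*
$$
\log\frac{\tilde q}{\tilde p}=\log\frac qp-f+\text{constant}.
\tag{5.1}
$$
3. *If $Y$ is independent of $f(X)$ given $h$ in a generator, that generator's distribution of $(h,Y)$ is unchanged. This holds for both generators when the difference is not inherited.*
4. *If $R_h[f]=0$ for almost every $h$, then $\tilde p=\tilde q$. If the difference is also fully inherited, the two output distributions of $(h,Y)$ coincide.*

*Proof.* Since $Z>0$, the pilot sequence almost surely comes to contain two scores $S\ge\tau_*$ and two scores $S'\le\tau_*$. The pilot has stopped by then. The veto ends because $Z_P(\tau)$ and $Z_H(\tau)$ are positive. This proves statement 1.

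The veto uses showers that are independent of the pilot. Given $\tau$, it is ordinary rejection sampling with the probabilities (3.4). Their ratio gives statement 2.

Acceptance depends on a shower only through $f(X)$ and independent random numbers, which proves statement 3.

If $q\propto pe^f$, then $qb_\tau\propto pa_\tau$ for every $\tau$, so the normalized densities agree. Applying a common kernel and averaging over $\tau$ and $h$ proves statement 4. ∎

Equation (5.1) shows that the veto subtracts from the log ratio the same function that the weight $e^f$ would subtract, and does so separately at each hard event. The equality $\tilde p=\tilde q$ holds for every value of $\tau$, so fluctuations of the pilot do not spoil it.

Real generators will lie between the two extremes. For an observable $O(Y)\in[0,1]$, write $m_G(x,h)=\int O\,\mathrm dK_G$. Suppose $R_h=0$, and let $\nu_h$ be the common accepted density averaged over $\tau$. Then

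$$
\mathbb E_H[O]-\mathbb E_P[O]
=\underbrace{\int\!\mathrm d\mu\int\left[(q_h-\nu_h)m_H+(\nu_h-p_h)m_P\right]}_{\text{inherited}}
+\underbrace{\int\!\mathrm d\mu\int\nu_h\,(m_H-m_P)}_{\text{residual}}.
\tag{5.2}
$$

The residual compares the generators at equal $h$ and equal $X$. It is the expected difference between the two vetoed samples. Its estimator is an average of $N$ independent numbers in $[-1,1]$, so it is unbiased and has standard error at most $N^{-1/2}$. Subtracting it from the difference before the veto gives the inherited term.

For a single response $f_i$, statements 1–3 apply, and a nonzero shift shows that $Y$ depends on $x_i$ at fixed hard event. To obtain (5.2) for a subset of observables, one takes $X$ to be that subset and fits (3.1) to it.

### 5.2 Cost of transporting an arbitrary factor

A poorly placed threshold could make one acceptance rate very small. The stopping rule of the pilot controls this for all distributions.

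**Theorem 3.** *For all $p_h$, $q_h$ and $f$, the expected number $C_h$ of showers used by Algorithm 1, counting both generators and the pilot, satisfies*

$$
C_h\le\frac{11}{Z_h[f]}\le\frac{11}{1-\sqrt{\mathrm{AUC}_h[f]}}.
\tag{5.3}
$$

*For the veto step alone,*

$$
\mathbb E\left[\frac1{Z_P(\tau)}+\frac1{Z_H(\tau)}\right]\le\frac{11}{2Z}.
\tag{5.4}
$$

*Proof.* Extend the pilot to infinite sequences $S_j$ and $S'_j$, independent of the veto showers. Call a Pythia score a *hit* if $S_j\ge\tau_*$, and a Herwig score a hit if $S'_j\le\tau_*$. Hits occur independently with probability $Z$. Let $T_P$ and $T_H$ be the rounds of the second hit in each sequence, and put $T_*=\max(T_P,T_H)$. As in the proof of Theorem 2, $T\le T_*$.

*Length of the pilot.* With $r=1-Z$, we have $\Pr(T_P>j)=r^j+jZr^{j-1}$, and likewise for $T_H$. Therefore

$$
\begin{aligned}
\mathbb E\min(T_P,T_H)&=\sum_{j\ge0}\left(r^j+jZr^{j-1}\right)^2\\
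&=\frac1Z\left[\frac1{1+r}+\frac{2r}{(1+r)^2}+\frac{1+r^2}{(1+r)^3}\right]
=\frac{2+4r+4r^2}{Z(1+r)^3}\ge\frac5{4Z}.
\end{aligned}
$$

The last step is equivalent to $3+r+r^2-5r^3\ge0$, which holds on $[0,1]$. Since $\mathbb ET_P=\mathbb ET_H=2/Z$,

$$
\mathbb ET_*\le\frac4Z-\frac5{4Z}=\frac{11}{4Z}.
\tag{5.5}
$$

*Length of the veto.* The score $S_j$ has the continuous survival function $Z_P$, so $U_j=Z_P(S_j)$ is uniform on $(0,1)$. Up to a null set, a hit is the event $U_j\le Z$.

The threshold $\tau$ is at most the second-largest of $S_1,\dots,S_T$, and hence at most the second-largest of $S_1,\dots,S_{T_*}$. Consequently

$$
Z_P(\tau)\ge U_{(2)},
$$

where $U_{(2)}$ is the second-smallest of $U_1,\dots,U_{T_*}$.

Condition on the pattern of hits in both sequences. This fixes $T_*$ and the number $m\ge2$ of Pythia hits up to that round. The corresponding $m$ values of $U_j$ remain independent and uniform on $(0,Z)$. The ratio $U_{(2)}/Z$ then has density $m(m-1)\,t(1-t)^{m-2}$, so

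$$
\mathbb E\left[\frac1{U_{(2)}}\,\middle|\,\text{hits}\right]
=\frac{m(m-1)}Z\int_0^1(1-t)^{m-2}\,\mathrm dt=\frac mZ.
$$

Because $T_*$ is a stopping time with finite mean, Wald's identity gives $\mathbb Em=Z\,\mathbb ET_*$. Thus $\mathbb E[1/Z_P(\tau)]\le\mathbb ET_*$. The same argument with $Z_H(S'_j)$ gives $\mathbb E[1/Z_H(\tau)]\le\mathbb ET_*$. Together with (5.5), this proves (5.4).

Given $\tau$, the veto uses $1/Z_P(\tau)+1/Z_H(\tau)$ showers on average. The pilot uses $2T$. Hence $C_h\le4\,\mathbb ET_*\le11/Z$, and (3.8) completes the proof. ∎

The calculation explains the use of second order statistics. The reciprocal of the smallest of $m$ uniform numbers has infinite mean.

Theorem 3 covers the mass factors of [5], however fast they grow in the tails. As weights, they required about $2.3\times10^3$ and $6.7\times10^3$ events per effective event. The veto needs on average at most 55 showers per output pair at a hard event where the factor has $\mathrm{AUC}_h\le0.64$, and at most 215 where $\mathrm{AUC}_h\le0.9$. The bound stays below both published costs up to $\mathrm{AUC}_h=0.99$. The values of $\mathrm{AUC}_h$ themselves have not been measured.

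Hard events with very small overlap can be handled with a fixed budget. End the pilot after at most $M\ge2$ rounds, and output a fresh unvetoed pair if its stopping condition has not been met. In either case the conditional mean number of further Pythia showers is at most the reciprocal of the second-smallest of $U_1,\dots,U_M$, whose mean is $M$. The same holds for Herwig, so the total expected cost is at most $4M$.

Statements 1 and 3 of Theorem 2 remain exact under this cap. The closure error in total variation acquires an additional term no larger than

$$
\Pr(T_*>M)\le2(1+MZ)\,e^{-(M-1)Z}.
\tag{5.6}
$$

### 5.3 Imperfect response functions

An additive network will not in general reach $R_h=0$. The resulting error is controlled by the loss on which it is trained.

**Theorem 4.** *For every factor, the accepted shower densities satisfy*

$$
\mathbb E_\tau\,\mathrm{TV}(\tilde p,\tilde q)\le\eta_h,\qquad
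\eta_h=\min\left\{1,\ \frac{11\sqrt{R_h[f]}}{2Z_h[f]}\right\}.
\tag{5.7}
$$

*If the difference is fully inherited, the output distributions of $(h,Y)$ differ by at most $\int\eta_h\,\mathrm d\mu$ in total variation.*

The proof is in appendix A. It assumes neither a common support nor any moment of $e^f$. The conclusion covers every downstream classifier, including one retrained after the veto.

### 5.4 Optimality

We finally compare the veto with all procedures that use the generators as sources of independent runs. These procedures may be adaptive and may know $p_h$ and $q_h$ exactly.

**Theorem 5.** *Fix a hard event and any factor $f$, with overlap $Z$.*

1. *A procedure that selects one generated shower from each generator, so that the selected values of $X$ have the same distribution, uses at least $1/Z$ showers on average.*
2. *Nonnegative weights that make the two distributions of $X$ equal satisfy*
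$$
N/N_{\rm eff}^P+N/N_{\rm eff}^H\ge\frac1{2Z}.
$$
3. *Suppose $R_h[f]=0$, so that $Z=1-\mathrm{TV}(p,q)$. Let $Y$ be binary, $0<\delta\le1/2$ and $0<\alpha\le1/4$. Consider deciding between "fully inherited" and "not inherited, with $\mathbb E_HY-\mathbb E_PY\ge\delta$", with both error probabilities at most $\alpha$. The smallest achievable worst-case expected number of runs, $n_*$, satisfies*
$$
\frac{\mathrm{kl}(\alpha,1-\alpha)}{2.2\,Z\delta^2}\le n_*\le\frac{11}Z\left\lceil\frac{8\log(1/\alpha)}{\delta^2}\right\rceil.
\tag{5.8}
$$
*Algorithm 1 achieves the upper bound.*

The proof is in appendix B. By statement 1, transporting any factor costs at most 11 times as much as the cheapest selection procedure that equalizes the showers. Both sides of (5.8) are of order $\log(1/\alpha)/(Z\delta^2)$. The intrinsic cost of testing persistence is therefore set by the overlap, even when the effective sample size of $q/p$ vanishes.

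The gain over one-sided methods can be exponential. Let $p$ and $q$ be unit-variance Gaussians with means $0$ and $d$, and let $\Phi$ be the normal distribution function.

- The exact weight has $N/N_{\rm eff}=e^{d^2}$.
- A selection from Pythia alone, of the kind studied in [13,14], must put probability at least $1/4$ on $\{x>d\}$ to come within $1/4$ of $q$ in total variation. By (B.1), it needs at least $1/[4\Phi(-d)]=e^{d^2/2+O(\log d)}$ showers.
- The veto has $Z=2\Phi(-d/2)$ and needs at most $11/Z=e^{d^2/8+O(\log d)}$ showers.

Table 1 evaluates these expressions at the two shower-level AUCs of [5], using $\mathrm{AUC}=\Phi(d/\sqrt2)$.

| AUC | $d$ | Weights: $N/N_{\rm eff}$ | One-sided selection, error $1/4$ | Algorithm 1, exact |
|---|---|---|---|---|
| 0.9787 | 2.87 | $3.7\times10^3$ | $\ge120$ | $\le73$ |
| 0.9924 | 3.43 | $1.3\times10^5$ | $\ge830$ | $\le128$ |

*Table 1: Showers per effective event or output pair in the Gaussian example. The entries are evaluations of the formulas above, not measurements on the generators.*

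The saving is possible because a persistence test only needs the two shower distributions to agree. It does not need Pythia to populate all of Herwig's phase space.

## 6 Conclusion and discussion

We have extended the functional transport of [5] to a test of inheritance with proved validity and cost. The two analyses give the following conclusions.

**Hard-event transport.** A weight carried between independent runs acts only on the hard-event distribution. The reported multiplicity effect shows that the weight and the downstream classifier both depend on the hard event. It does not determine whether the shower-level difference is inherited.

**Unit-weight transport.** The two-sided veto keeps every hard event and removes the chosen factor from the conditional log ratio. It distinguishes inherited differences from those created later. Its cost is bounded by the overlap, so heavy-tailed responses such as the mass factors can be transported. At fixed hard event, the resulting test is optimal up to a constant.

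There are several limitations. We have not run Pythia or Herwig, and we make no claim about which of their differences actually persist. The method needs repeated showers of each hard event, so it cannot be applied to the stored sample of [5] alone. Exact closure requires an exact conditional ratio, and (5.7) is informative only when $R_h$ is small compared with $Z_h^2$.

The residual in (5.2) is measured where the generators overlap, and it includes shower differences that $X$ does not resolve. Shifts from separate factors need not add up to the shift from their sum. The lower bounds do not cover methods that modify generator internals, such as combining the Herwig shower with string hadronization [16].

A natural first application is the shower cutoff, whose effect should be compensated by hadronization [17]. Such a compensation would appear in (5.2) as inherited and residual terms of opposite sign, and the veto measures each of them separately.

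## Appendix A: Closure error from the paired loss

We prove Theorem 4. Fix $h$ and $\tau$, suppress $\tau$ in the notation, and take $\pi,u,v$ from (3.2). Define

$$
s=a(x)b(x')+b(x)a(x')\le2,\qquad \rho=u(1-v)+v(1-u)>0.
$$

Since $a/b=e^{f-\tau}$, we have $a(x)b(x')=s(1-v)$ and $b(x)a(x')=sv$. It follows that

$$
Z_PZ_H\,\tilde p(x)\tilde q(x')=2\pi s\,u(1-v),\qquad
Z_PZ_H\,\tilde q(x)\tilde p(x')=2\pi s\,v(1-u).
\tag{A.1}
$$

Integrating the sum of these identities gives $\iint\pi s\rho=Z_PZ_H$. Marginalization cannot increase total variation, so their difference gives

$$
\mathrm{TV}(\tilde p,\tilde q)\le\mathrm{TV}(\tilde p\otimes\tilde q,\ \tilde q\otimes\tilde p)
=\frac1{Z_PZ_H}\iint\pi s\,|u-v|.
\tag{A.2}
$$

For $t$ between $u$ and $v$,

$$
t(1-t)\le\max(u,v)\left[1-\min(u,v)\right]\le\rho.
$$

Therefore

$$
\mathrm{kl}(u,v)=\int_u^v\frac{t-u}{t(1-t)}\,\mathrm dt\ge\frac{(u-v)^2}{2\rho}.
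\tag{A.3}
$$

The Cauchy–Schwarz inequality, (A.3) and $s\le2$ now give

$$
\iint\pi s|u-v|\le\left(\iint\pi s\rho\right)^{1/2}\left(\iint\pi s\frac{(u-v)^2}{\rho}\right)^{1/2}
\le2\sqrt{Z_PZ_HR_h}.
$$

Inserting this in (A.2),

$$
\mathrm{TV}(\tilde p,\tilde q)\le2\sqrt{\frac{R_h}{Z_PZ_H}}\le\sqrt{R_h}\left(\frac1{Z_P}+\frac1{Z_H}\right).
\tag{A.4}
$$

Averaging over $\tau$ with (5.4) proves (5.7). Total variation is convex and does not increase under a common kernel, which gives the downstream statement. ∎

The power of $Z$ in (5.7) cannot be lowered. On four points, take $p=(1-\epsilon,\epsilon,0,0)$, $q=(0,0,\epsilon,1-\epsilon)$ and $f=(-L,0,0,L)$. As $L\to\infty$, we have $Z\to\epsilon$ and $R_h\to\epsilon^2\log2$. The supports are disjoint, so $\mathrm{TV}(\tilde p,\tilde q)=1$ for every $\epsilon$.

## Appendix B: Lower bounds and the persistence test

We prove Theorem 5, using the set $B$ of (3.7).

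### B.1 Selection procedures

Let $\nu$ be the common distribution of the selected values. Let $C_P$ and $C_H$ be the expected numbers of showers generated, which we may assume finite.

The selected Pythia shower can lie in a set $F$ only if some generated Pythia shower does. The decision to generate each shower is made before its value is seen, so the expected number falling in $F$ is $C_P\int_Fp$. Hence

$$
\nu(F)\le C_P\int_Fp,
\tag{B.1}
$$

and likewise for Herwig. By (3.7),

$$
1=\nu(B)+\nu(B^c)\le(C_P+C_H)Z.
$$

### B.2 Weights

Let the weights have unit mean and second moments $M_G=N/N_{\rm eff}^G$, and let $\nu$ be the common weighted distribution. The Cauchy–Schwarz inequality and (3.7) give $\nu(B)\le\sqrt{M_PZ}$ and $\nu(B^c)\le\sqrt{M_HZ}$. Thus

$$
1\le\sqrt Z\left(\sqrt{M_P}+\sqrt{M_H}\right)\le\sqrt{2Z(M_P+M_H)}.
$$

### B.3 Arbitrary tests

For the upper bound in (5.8), run Algorithm 1 independently $N=\lceil8\log(1/\alpha)/\delta^2\rceil$ times. Declare "not inherited" if the average of $Y^H-Y^P$ exceeds $\delta/2$. By Theorem 2, its expectation is zero under full inheritance and at least $\delta$ under the alternative. Hoeffding's inequality for variables in $[-1,1]$ bounds each error probability by $e^{-N\delta^2/8}\le\alpha$. By Theorem 3, the expected cost is at most $11N/Z$.

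For the lower bound, consider two pairs of generators with the given $p$ and $q$:

- In the first pair, $Y$ is independent of $X$. It has mean $(1-\delta)/2$ in Pythia and $(1+\delta)/2$ in Herwig. The difference is not inherited.
- In the second pair, both generators give $Y$ the conditional mean $(1+\delta)/2$ on $B$ and $(1-\delta)/2$ outside $B$. The difference is fully inherited.

A Pythia run differs between the two pairs only when $X\in B$, and a Herwig run only when $X\notin B$. By (3.7), the divergence between the two distributions of a single run is at most

$$
Z\,\mathrm{kl}\!\left(\frac{1+\delta}2,\frac{1-\delta}2\right)
=Z\delta\log\frac{1+\delta}{1-\delta}\le(2\log3)\,Z\delta^2<2.2\,Z\delta^2.
\tag{B.2}
$$

Here we used the convexity of $\log[(1+\delta)/(1-\delta)]$ on $[0,1/2]$.

We now apply Lemma 1 of [18]. It concerns adaptive sampling from finitely many sources under two models whose source distributions are mutually absolutely continuous. For any almost surely finite stopping rule and any event $\mathcal E$ determined at stopping, it states that

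$$
\sum_G\mathbb E_1[n_G]\,D_G\ge\mathrm{kl}\left(\Pr\nolimits_1\mathcal E,\ \Pr\nolimits_2\mathcal E\right).
$$

Here $n_G$ counts the draws from source $G$, and $D_G$ is the divergence of that source in model 1 from the same source in model 2.

Take $\mathcal E$ to be the decision "fully inherited". Its probability is at most $\alpha$ for the first pair and at least $1-\alpha$ for the second. The right-hand side is therefore at least $\mathrm{kl}(\alpha,1-\alpha)$. Combining this with (B.2) gives the lower bound in (5.8). ∎
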